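\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Co}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Le}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lb}{\overline L}
\newcommand{\Nb}{\overline N}
\newcommand{\tb}{\overline\tau}
\newcommand{\z}{\zeta}
\newcommand{\nz}{\langle\zeta\rangle}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\into}{\mathbin{\lrcorner}}

\begin{document}

\title[Edge of Wedge and Maximum Principle]
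{Hypo-Analytic Edge of the Wedge Theory via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\thispagestyle{empty}

\begin{center}\parbox{310pt}{\Small{\sc Abstract.}
This paper gives a short proof of the theorem of Eastwood and Graham on the
hypo-analytic wave-front set of the boundary value of a solution on a wedge.
The exponential growth rate of a fixed FBI transform is plurisubharmonic.
Every part of the theorem is read off from one upper bound for this function,
by Taylor's formula and Hopf's lemma on a fixed disc. The same argument
weakens two of the hypotheses.}
\end{center}\bigbreak

\section{Introduction}\label{intro}

The local extension theory of CR functions starts from the theorem of
H.~Lewy \cite{l}, in which the Levi form decides the side to which a function
extends. Baouendi, Chang and Treves \cite{bct} made this theory microlocal.
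They attached to each solution on a hypo-analytic manifold a wave-front set,
which records its directions of holomorphic extension. If the solution is
given only on a wedge, then the outcome also depends on where the wedge
points. Eastwood and Graham discovered this for hypersurfaces in \cite{eg1}
and proved a general theorem in \cite{eg}. Our purpose is to give a simpler
proof of that theorem.

Let $M$ be a hypo-analytic manifold with involutive structure
$\V\subset\C TM$. Let $\W\subset M$ be a wedge whose edge $E$ is strongly
noncharacteristic, and write $\iota_E$ for the inclusion of $E$ in $M$. The
directions pointing into $\W$ at $p\in E$ form an open cone
$\G_p(\W)\subset T_pM$. (These notions are recalled in \S\ref{hypo}.) Put
\begin{align*}
\G_p^{\V}(\W)&=\{L\in\V_p:\Re L\in T_pE,\ \Im L\in\G_p(\W)\},\\
\G_p^T(\W)&=\{\Re L:L\in\G_p^{\V}(\W)\}.
\end{align*}
The polar $(\G_p^T(\W))^\circ$ consists of the nonzero elements of $T_p^*E$
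which are nonnegative on $\G_p^T(\W)$.

Denote by $T_p^\circ M$ the space of real covectors annihilating $\V_p$. For
$\s\in T_p^\circ M$ and sections $L,L'$ of $\V$, the Levi form and the second
Levi form are
$$
\Le_\s(L',L)=\frac1{2i}\,\s([L',\Lb]),\qquad
\Le_\s^2(L)=\s([L,[L,\Lb]]).
$$
The first is a Hermitian form on $\V_p$. We abbreviate $\Le_\s(L,L)$ to
$\Le_\s(L)$, and write $L\into\Le_\s$ for the linear functional
$\Le_\s(\,\cdot\,,L)$.

\begin{theorem}[Eastwood and Graham]\label{main}
With $M$, $E$ and $\W$ as above, let $f\in\D'(E)$ be the boundary value of a
solution of $\V$ on $\W$, and let $p\in E$.
\begin{enumerate}
\item $WF_p^E(f)\subset(\G_p^T(\W))^\circ$.
\item Let $\s\in T_p^\circ M$. Then $\iota_E^*\s\notin WF^E(f)$, provided
that some section $L$ of $\V$ with $L|_p\in\G_p^{\V}(\W)$ satisfies one of
the following:
\begin{enumerate}
\item $\Le_\s(L)<0$;
\item $\Le_\s(L)=0$ and $L\into\Le_\s\neq0$;
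\item $\Le_\s(L)=0$ and $\sqrt3\,|\Im\Le_\s^2(L)|<\Re\Le_\s^2(L)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We shall obtain Part 2 in the following form.

\begin{theorem}\label{char}
In the setting of Theorem~\ref{main}, suppose that $\s\in T_p^\circ M$ and
$\iota_E^*\s\in WF^E(f)$. Let $L$ be a section of $\V$ with
$L|_p\in\G_p^{\V}(\W)$. Then $\Le_\s(L)\geq0$. If $\Le_\s(L)=0$, then
$L\into\Le_\s=0$, the form $\Le_\s$ is positive semidefinite, and
$\Re\Le_\s^2(L)\leq0$.
\end{theorem}

\noindent
Each of (a), (b), (c) contradicts one of these conclusions, so Part 2
follows. In fact, the inequality in (c) may be relaxed to
$\Re\Le_\s^2(L)>0$. Also, the condition $L\into\Le_\s\neq0$ in (b) may be
relaxed to indefiniteness of $\Le_\s$, which answers a question raised in the
introduction of \cite{eg}.

For solutions defined in a full neighborhood of $p$, Parts 1 and 2(a) go back
to \cite{bct}, and the first result of type (c) is due to Chang \cite{chang}.
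For continuous CR functions, extension from a wedge containing a null
direction of an indefinite Levi form is proved in \cite{eg1} for
hypersurfaces, and is accounted for more generally by the theorem of Zaitsev
and Zampieri \cite{zz}. Both papers use analytic discs. Related results for
the $C^\infty$ wave-front set and for nonlinear equations are in \cite{ab}
and \cite{be}.

The proof in \cite{eg} begins by adding variables to make the structure CR.
It then selects a maximally real submanifold adapted to $L$ and a manifold
bounded by it, and puts these in a normal form. Three separate estimates of
the FBI phase follow, for Part 1, (a) and (c), the last after an anisotropic
rescaling. Case (b) is reduced to (c) by bending the bounded manifold.

None of these constructions is needed here. We work with an arbitrary
maximally real submanifold of $E$, one chart and one FBI transform. The
exponential growth rate of this transform is a plurisubharmonic function $v$,
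and Stokes' theorem gives an upper bound for $v$ from each point of $\W$.
Part 1 is the first order content of that bound. Its Taylor terms of orders
two and three are, up to pluriharmonic terms, the two Levi forms. Hopf's
lemma then gives Theorem~\ref{char}.

The ingredients have a history. The FBI criterion and the use of Stokes'
theorem come from \cite{bct}, and are also the basis of \cite{eg}. Improving
an exponential bound on an FBI transform by the maximum principle is a
standard device of analytic microlocal analysis; see Sj\"ostrand \cite{s} and
H\"ormander \cite[\S9.6]{h}, and compare the propagation theorems for CR
functions in \cite{ht} and \cite{tr}. Hopf's lemma is applied to analytic
discs attached to a wedge and its edge in \cite{bz} and \cite{zz}. Our discs
lie instead in the parameter space of the transform, so they do not have to
be attached to $M$ and there is no Bishop equation to solve.

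Definitions and the facts quoted from \cite{bct} and \cite{t} are collected
in \S\ref{hypo}. The bound on $v$ and Part 1 are proved in \S\ref{growth},
and Theorem~\ref{char} in \S\ref{levi}.

\section{Hypo-analytic Background}\label{hypo}

A hypo-analytic structure on $M$ is given by local smooth maps
$Z=(Z_1,\dots,Z_m)$ to $\C^m$, called charts, with $dZ_1,\dots,dZ_m$ linearly
independent and with biholomorphic transition maps. The bundle $\V$ is the
common kernel of the $dZ_k$, and a solution is a distribution annihilated by
the sections of $\V$. A submanifold $E$ is strongly noncharacteristic if
$\C T_pM=\V_p+\C T_pE$ for all $p\in E$, and maximally real if the sum is
direct. Such an $E$ is itself hypo-analytic, with involutive structure
$\V\cap\C TE$.

Near $p\in E$, a wedge with edge $E$ has the form $\W=\B\times\Co$ in
coordinates $(x',t'')$ centered at $p$ in which $E=\{t''=0\}$. Here $\B$ is a
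ball, and $\Co$ is the part near the vertex of an open convex cone. The
direction wedge $\G_p(\W)$ is the interior of the set of initial velocities
of curves from $p$ into $\W$. It consists of the vectors whose
$t''$-component lies in that cone. If a solution $u$ on $\W$ has boundary
value $f$, then $u(\cdot,t'')\to f$ in $\D'$ as $t''\to0$ in $\Co$, and $f$
is a solution on $E$. We allow $E$ to be open in $M$. In that case there are
no variables $t''$, the wedge is a neighborhood of $p$, $\G_p(\W)=T_pM$, and
$u=f$.

Fix any maximally real submanifold $X\subset E$ through $p$. After changing
the coordinates $x'$ alone, we have $x'=(x,t')$ with $x\in\R^m$ and
$X=\{t=0\}$, where $t=(t',t'')$. An affine change of chart gives $Z(p)=0$ and
$\pa_xZ(p)=I$. Replacing $x$ by $\Re Z(x,0)$, we obtain
\begin{equation}\label{Z}
Z(x,0)=x+i\Upsilon(x),\qquad \Upsilon(0)=0,\quad d\Upsilon(0)=0,
\end{equation}
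with $\Upsilon$ real. These coordinates and this chart are kept throughout,
and $U$ denotes a small ball about $0$ in $\R^m$.

Near $p$, the bundle $\V$ has a basis of the form
$$
L_j=\pa_{t_j}+\sum_k a_{jk}(x,t)\,\pa_{x_k}.
$$
Consequently, every solution is a smooth function of $t$ with values in
distributions in $x$ \cite[Proposition I.4.3]{t}. This applies to $u$ on $\W$
and to $f$ on $E$, and it defines $f|_X$. We need the routine fact that this
trace is also the limit of the traces of $u$.

\begin{lemma}\label{trace}
If $t$ is small and $t''\in\Co$, then $u(\cdot,st)\to f|_X$ in $\D'(U)$ as
$s\downarrow0$.
\end{lemma}

\begin{proof}
Set $u=f$ on $t''=0$, and let $I(t)=\langle u(\cdot,t),\varphi\rangle$ for
$\varphi\in C_0^\infty(U)$. The equations $L_ju=0$ give
$\pa_{t'}^\alpha I(t)=\langle u(\cdot,t),\varphi_\alpha(\cdot,t)\rangle$,
with $\varphi_\alpha$ smooth and zero for $x\notin\supp\varphi$. Along any
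sequence $t''\to0$ in $\Co$, the Banach--Steinhaus theorem shows that
$u(\cdot,\cdot,t'')\to f$ in some Sobolev space $H^{-l}$ near
$\supp\varphi\times\{0\}$. Hence all $t'$-derivatives of $I(\cdot,t'')$
converge in $H^{-l}$ near $t'=0$, with the same $l$. By Sobolev's lemma,
$I(\cdot,t'')\to I(\cdot,0)$ uniformly there.
\end{proof}

The wave-front set is defined in \cite{bct} as follows. Identify $X$ with
$Z(X)\subset\C^m$. A nonzero $\s\in T_p^*X$ lies outside $WF_p^X(g)$ if, near
$p$, the distribution $g$ is a finite sum of boundary values of holomorphic
functions on wedges with edge $X$ and directions $iC_j$, where the
$C_j\subset T_pX$ are acute open convex cones on which $\s<0$. Then
$WF_p^E(f)$ is the set of nonzero $\s\in T_p^\circ E$ whose restriction to
$T_pX$ lies in $WF_p^X(f|_X)$. It does not depend on the choice of $X$.

We use the wave-front set only through the FBI criterion, Theorem 2.2 and
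Remark 2.1 of \cite{bct}. Identify $T_p^*X$ with $\R^m$ by the coordinates
$x$. Write $[z]^2=z\cdot z$ for $z\in\C^m$, and $\nz=(\z\cdot\z)^{1/2}$ when
$|\Im\z|<|\Re\z|$. Let $dZ=dZ_1\wedge\dots\wedge dZ_m$.

\begin{proposition}[Baouendi, Chang and Treves]\label{FBI}
There is a number $\kappa^*$, depending on $U$ and $\Upsilon$, with the
following property. Let $\kappa>\kappa^*$, let $g$ be a distribution with
compact support in $U$, and let $\s\in\R^m\setminus\{0\}$. Suppose that
$$
F(z,\z)=\int_{U\times\{0\}}e^{-i\z\cdot Z-\kappa\nz[z-Z]^2}\,g\,dZ
$$
is $O(e^{-\e|\z|})$ for some $\e>0$, uniformly for $z$ near $0$ in $\C^m$ and
$\z$ in a conic neighborhood of $\s$ in $\C^m$. Then $\s\notin WF_p^X(g)$.
\end{proposition}

\section{Growth of the FBI Transform}\label{growth}

From now on, $\s\in\R^m$ is a unit covector belonging to $WF_p^X(f|_X)$.
Define functions on $M$ near $p$ by
$$
h=\s\cdot Z-i\kappa[Z]^2,\qquad
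\phi_w=\Im(h+w\cdot Z),\quad w\in\C^m.
$$
By (\ref{Z}), we can choose $U$ so small that the Hessian of
$\Re[Z(x,0)]^2$ is at least $I$ on $\overline U$. We then fix
$\kappa>\kappa^*$ so large that the Hessian of $\phi_0(\cdot,0)$ is at most
$-2I$ there. It follows that $\phi_0(x,0)\leq-|x|^2$. Moreover, for small $w$
and $t$ the Hessian of $\phi_w(\cdot,t)$ is at most $-I$, so that
\begin{equation}\label{concave}
\max_{\overline U\times\{t\}}\phi_w\leq
\phi_w(x,t)+\tfrac12|\pa_x\phi_w(x,t)|^2\qquad\mbox{for every }x\in U.
\end{equation}

The next proposition is the only estimate of an integral in the paper.

\begin{proposition}\label{bound}
There is a plurisubharmonic function $v$ on $\C^m$ such that $v(0)=0$ and
\begin{equation}\label{key}
v(w)\leq\phi_w(q)+\tfrac12|\pa_x\phi_w(q)|^2
\end{equation}
for all small $w$ and all $q\in\W\cup\{p\}$ near $p$. In particular,
$v(w)\leq\frac12|w|^2$ for small $w$.
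\end{proposition}

\begin{proof}
Choose $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. Set
$$
\omega=e^{-i\z\cdot Z-\nz(\kappa[Z]^2+iw\cdot Z)}\,u\,dZ,\qquad
G(w,\z)=\int_{U\times\{0\}}\chi\,\omega,
$$
where $u$ means $f|_X$ on $t=0$. Define
$$
v(w)=\limsup\,|\z|^{-1}\log|G(w',\z)|
\quad\mbox{as }w'\to w,\ |\z|\to\infty,\ \z/|\z|\to\s.
$$
The functions $|\z|^{-1}\log|G(\cdot,\z)|$ are plurisubharmonic (we allow
$-\infty$), and they are locally bounded above uniformly for large $\z$. So
the upper semicontinuous regularization of their supremum over
$\{|\z|>j,\ |\z/|\z|-\s|<1/j\}$ is plurisubharmonic. These regularizations
decrease to $v$ as $j\to\infty$, and therefore $v$ is plurisubharmonic.

The transform of $g=\chi f|_X$ in Proposition~\ref{FBI} is
$$
F(z,\z)=e^{-\kappa\nz[z]^2}G(2i\kappa z,\z).
$$
If $v(0)$ were negative, $F$ would satisfy the hypothesis of that
proposition. Since $\s\in WF_p^X(f|_X)$, we conclude that $v(0)\geq0$.

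Now fix $q=(x,t)\in\W\cup\{p\}$ near $p$. The form $\omega$ is closed on $\W$
because $u$ is a solution. Stokes' theorem and Lemma~\ref{trace} give
$$
G(w,\z)=\int_{U\times\{t\}}\chi\,\omega
-\int_0^1\Bigl(\int_{U\times\{st\}}\sum_jt_j(L_j\chi)\,\omega\Bigr)ds.
$$
The distributions $u(\cdot,st)$, $0\leq s\leq1$, form a compact family, so on
$\supp\chi$ they obey a single estimate of finite order. Derivatives of the
exponential in $\omega$ cost only powers of $|\z|$. The real part of its
exponent, divided by $|\z|$, converges uniformly to $\phi_w$ in the limit
defining $v$. Hence
$$
v(w)\leq\max\Bigl\{\,\max_{\overline U\times\{t\}}\phi_w,\
\max_{\supp d\chi\times[0,t]}\phi_w\Bigr\},
$$
where $[0,t]$ is the segment from $0$ to $t$. The two inner maxima are
continuous in $(w,t)$. At $(w,t)=0$ the first is zero and the second is
negative, so the first is the larger for all small $(w,t)$. Thus (\ref{key})
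follows from (\ref{concave}). Taking $q=p$ gives $v(w)\leq\frac12|w|^2$, and
so $v(0)=0$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{main}]
Let $\s\in WF_p^E(f)$. We scale it so that its restriction to $T_pX$ is a
unit covector, and use that restriction to define $h$. Then $dh(p)$ and $\s$
agree on $T_pX$, and both annihilate $\V_p\cap\C T_pE$. As these spaces
together span $\C T_pE$, we have $dh(p)=\s$ on $T_pE$.

Let $L=A+iB\in\G_p^{\V}(\W)$, with $A$ and $B$ real. From $Lh=0$ we get
$Bh=iAh=i\s(A)$. The point $q$ with coordinates $sB$ lies in $\W$ for small
$s>0$, and $\pa_x\phi_0(p)=0$. So (\ref{key}) with $w=0$ reads
$$
0\leq s\,\s(A)+O(s^2).
$$
Therefore $\s(\Re L)\geq0$.
\end{proof}

\section{Characteristic Covectors}\label{levi}

Suppose now that $\s\in T_p^\circ M$ and $\iota_E^*\s\in WF^E(f)$. We
normalize $\s$ and define $h$ as before. This time $dh(p)$ and $\s$ agree on
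$T_pX$ and both annihilate $\V_p$, so
$$
dh(p)=\s.
$$

Fix a finite dimensional complex vector space of sections of $\V$, with any
norm. For a small element $N$ of this space, let $q_N$ be the image of $p$
under the time one flow of the real vector field $N+\Nb$, and put
$$
w_N=-\pa_x(\Nb h)(p)\in\C^m.
$$
Observe that $w_N$ is conjugate linear in $N$. It is chosen to make the
gradient term in (\ref{key}) negligible at $q_N$.

\begin{lemma}\label{taylor}
There is an antiholomorphic polynomial $P(N)=O(|N|^2)$ such that, for small
$N$ with $q_N\in\W\cup\{p\}$,
\begin{equation}\label{second}
v(w_N)-\Im P(N)\leq\Le_\s(N)+O(|N|^3).
\end{equation}
If in addition $N\into\Le_\s=0$, then
\begin{equation}\label{third}
v(w_N)-\Im P(N)\leq\tfrac12\Im\Le_\s^2(N)+O(|N|^4).
\end{equation}
\end{lemma}

\begin{proof}
Write
$$
D=N+\Nb,\qquad R=[N,\Nb],\qquad g=w_N\cdot Z,\qquad k=\Nb h+g.
$$
Then $Nh=Ng=0$ identically, $g$ is of size $O(|N|)$, and $\pa_xk(p)=0$ by the
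choice of $w_N$. We expand along the flow of $D$. In the displayed formulas,
functions written without an argument are evaluated at $p$.

For $Y=\pa_{x_j}$ we have $DYh=[D,Y]h+Y\Nb h$, and so
\begin{align*}
Y(h+g)(q_N)&=Yh+DYh+Yg+O(|N|^2)\\
&=\s(Y+[D,Y])+Yk+O(|N|^2).
\end{align*}
The first term on the last line is real and the second is zero. Thus the
gradient term in (\ref{key}), for $w=w_N$ and $q=q_N$, is $O(|N|^4)$.

Next, $h$, $Dh$ and $g$ vanish at $p$, so
$$
(h+g)(q_N)=\tfrac12D^2h+Dg+\tfrac16D^3h+\tfrac12D^2g+O(|N|^4).
$$
Using $Nh=Ng=0$ and $N\Nb=\Nb N+R$, we find
\begin{gather*}
D^2h=\Nb^2h+Rh,\qquad Dg=\Nb g,\qquad D^2g=\Nb^2g+Rg,\\
\begin{aligned}
D^3h&=\Nb^3h+NRh+2\Nb Rh+R\Nb h\\
&=\Nb^3h+[N,R]h+2[\Nb,R]h+3R\Nb h.
\end{aligned}
\end{gather*}
At $p$ we have $Rh=2i\Le_\s(N)$ and $[N,R]h=\Le_\s^2(N)$. Since $\s$ is real
and $\overline R=-R$, we also have $[\Nb,R]h=-\overline{\Le_\s^2(N)}$.
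Collect the terms which involve only $\Nb$ in
$$
P(N)=\tfrac12\Nb^2h+\Nb g+\tfrac16\Nb^3h+\tfrac12\Nb^2g.
$$
Taking imaginary parts gives
$$
\phi_{w_N}(q_N)=\Im P(N)+\Le_\s(N)+\tfrac12\Im\bigl(\Le_\s^2(N)+Rk\bigr)
+O(|N|^4),
$$
and (\ref{second}) follows from (\ref{key}).

Finally, $dk(p)$ vanishes on $T_pX$, while for a section $L'$ of $\V$,
$$
L'k=[L',\Nb]h=2i\Le_\s(L',N).
$$
So if $N\into\Le_\s=0$, then $dk(p)=0$. In this case both $Rk$ and
$\Le_\s(N)$ vanish, which proves (\ref{third}).
\end{proof}

To exploit these inequalities we use an elementary form of Hopf's lemma. Let
$\Delta=\{\tau\in\C:|\tau-i|<1\}$, and note that
\begin{equation}\label{circle}
|\tau|^2=2\Im\tau\quad\mbox{and}\quad|\tau|^2(\tau-i)=-i\tau^2
\qquad\mbox{on }\pa\Delta.
\end{equation}

\begin{lemma}\label{hopf}
Let $\psi$ be subharmonic on $\C$, with $\psi(0)=0$ and
$\psi(\tau)\leq C|\tau|^2$ near $0$. If $\mu$ is a real affine function and
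$\psi\leq|\tau|^2\mu$ on $\pa\Delta$, then $\mu(i)\geq0$.
\end{lemma}

\begin{proof}
Write $\mu(\tau)=\mu(i)+\Re(a(\tau-i))$. By (\ref{circle}),
$$
\psi(\tau)\leq2\mu(i)\Im\tau+\Im(a\tau^2)
$$
on $\pa\Delta$, and hence on $\Delta$ by the maximum principle. Suppose that
$\mu(i)<0$. The third of a small circle $|\tau|=\rho$ on which
$\Im\tau\geq\rho/2$ lies in $\Delta$, so there
$\psi\leq\mu(i)\rho+|a|\rho^2$. On the rest of the circle,
$\psi\leq C\rho^2$. For small $\rho$ the mean of $\psi$ over the circle is
therefore negative, contradicting $\psi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Let $L'$ be any section of $\V$. We apply Lemma~\ref{taylor}, in the span of
$L$ and $L'$, to
$$
N=N(\tau)=\delta(\tb L+i\e\tb^2L'),
$$
where $\delta>0$ and $\e\geq0$ are small. Both $w_{N(\tau)}$ and $P(N(\tau))$
are holomorphic in $\tau$. Hence
$$
\psi(\tau)=v(w_{N(\tau)})-\Im P(N(\tau))
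$$
is subharmonic. By Proposition~\ref{bound}, $\psi(0)=0$ and
$\psi(\tau)\leq C|\tau|^2$ near $0$.

Let $\tau\in\pa\Delta$. Since $\Re L|_p\in T_pE$ and $|\tau|^2=2\Im\tau$, the
$t''$-coordinate of $q_N$ is
$$
2\delta\Im\tau\;dt''(\Im L|_p)+O\bigl(\delta(\e+\delta)|\tau|^2\bigr)
=2\delta\Im\tau\,\bigl(dt''(\Im L|_p)+O(\e+\delta)\bigr).
$$
The vector $dt''(\Im L|_p)$ lies in the open cone defining $\W$. So for all
sufficiently small $\e$ and $\delta$, we have $q_N\in\W\cup\{p\}$ for every
$\tau\in\pa\Delta$. Then (\ref{second}) and (\ref{circle}) show that, on
$\pa\Delta$,
$$
\psi\leq\delta^2|\tau|^2\Bigl(\Le_\s(L)+2\e\Re\bigl(i\tb\Le_\s(L',L)\bigr)
+2\e^2\Im\tau\;\Le_\s(L')+C'\delta\Bigr),
$$
with $C'$ independent of $\delta$. Applying Lemma~\ref{hopf} and letting
$\delta\to0$, we obtain
$$
\Le_\s(L)+2\e\Re\Le_\s(L',L)+2\e^2\Le_\s(L')\geq0
$$
for all small $\e\geq0$. In particular, $\Le_\s(L)\geq0$.

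Suppose that $\Le_\s(L)=0$. Then $\Re\Le_\s(L',L)\geq0$ for every $L'$, which
forces $L\into\Le_\s=0$. The same inequality now gives $\Le_\s(L')\geq0$ for
every $L'$, so $\Le_\s$ is positive semidefinite. Lastly, take $\e=0$. Then
$N\into\Le_\s=0$ and $\Le_\s^2(N)=\delta^3|\tau|^2\tb\,\Le_\s^2(L)$, so by
(\ref{third}),
$$
\psi\leq\tfrac12\delta^3|\tau|^2\Bigl(\Im\bigl(\tb\,\Le_\s^2(L)\bigr)
+C''\delta\Bigr)\qquad\mbox{on }\pa\Delta.
$$
Lemma~\ref{hopf} gives $-\Re\Le_\s^2(L)+C''\delta\geq0$. Letting $\delta\to0$
completes the proof of Theorem~\ref{char}, and with it that of
Theorem~\ref{main}.
\end{proof}

\end{document}
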